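\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The limit set of the first Painlev\'e equation in Okamoto's space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complex limit set, in Okamoto's space in Boutroux coordinates, of every solution of $y''=6y^2+x$. Duistermaat and Joshi showed that this set is non-empty, compact, connected and invariant. We prove that it is the same for all solutions: it is the union of the energy levels over one explicit strictly convex curve. The energy approaches this curve at the optimal rate $|x|^{-5/4}$, uniformly in all directions, the Stokes directions included. We also obtain an asymptotic formula for the number of poles, extend the elliptic approximation up to logarithmic neighbourhoods of the Stokes rays, and locate all the poles inside those neighbourhoods. The proofs do not use isomonodromy.
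\end{abstract}
\maketitle

\section{Introduction}

This paper describes the solutions of the first Painlev\'e equation
\begin{equation}\label{PI}
y''=6y^2+x
\end{equation}
in a full neighbourhood of $x=\infty$. In the variable $z=\frac45x^{5/4}$ of Boutroux \cite{B}, equation \eqref{PI} becomes a perturbation of order $1/z$ of an autonomous Hamiltonian system, whose energy levels $E=\mathrm{const}$ are cubic curves. Five Stokes rays divide the $x$-plane into sectors. Boutroux found that in the interior of a sector a general solution resembles an elliptic function whose energy $\cE(\theta)$ depends on $\theta=\arg z$.

Joshi and Kruskal \cite{JK} studied this dependence by multiple scales. Using isomonodromy, Kapaev \cite{Ka} obtained the behaviour on the Stokes rays, and Kapaev and Kitaev \cite{KK,Ki} established the elliptic behaviour in strips along each fixed non-Stokes direction. Shimomura \cite{Sh} reduced the error in these strips to $O(1/z)$. For the truncated solutions, O.~and R.~Costin \cite{CC} located the first array of poles next to a Stokes ray, and gave without detailed proof the position of the second array and the scales of the later ones. Costin, Costin and Huang \cite{CCH2} followed the triply truncated solution across its sector of poles by means of asymptotically conserved quantities. For the Nevanlinna characteristic of an arbitrary solution, it is known that $0<\limsup T(R,y)/R^{5/2}<\infty$; see Steinmetz \cite{St1,St2} and the work of Shimomura cited there.

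Duistermaat and Joshi \cite{DJ} collected all the limiting behaviours of a solution $U$ in its limit set $\Omega_U$, a subset of Okamoto's space. They proved that $\Omega_U$ is non-empty, compact, connected and invariant under the autonomous flow. Steinmetz \cite{St2} has a parallel result for the cluster set of the energy. Asymptotics in fixed directions exhibit points of $\Omega_U$, but do not determine it, because a sequence tending to infinity may change direction, and may approach a Stokes ray at any speed.

We supply estimates that are uniform in the direction and hold for every solution. Let $A_1,A_2$ be the integrals of $(4X^3+2X+2E)^{1/2}\,dX$ over a basis of cycles. We show that $\cB=\{E:\Im(\overline{A_1}A_2)=0\}$ is a strictly convex closed curve, and that
\[
\Omega_U=E^{-1}(\cB)\qquad\text{for every solution }U
\]
(Theorem \ref{limit}). The energy converges with an error $O(1/z)$ away from the poles, uniformly in $\arg z$, and for no solution is the error of smaller order (Theorem \ref{energy}). As a consequence, the number of distinct poles in $|x|\le R$ is
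\[
\frac{\kappa\,\operatorname{length}(\cB)}{10\pi}\,R^{5/2}+O(R^{5/4}),\qquad \kappa\in\{1,3,5\}
\]
(Corollary \ref{count}). In the $\kappa$ sectors with poles, the elliptic approximation holds as soon as the distance from $z$ to the Stokes rays is large compared with $\log|z|$ (Theorem \ref{ansatz}). In the remaining regions the poles are asymptotically the roots of
\[
e^{s}\,(60s)^{-\mu}\,\Gamma(\mu+\tfrac12)=B,\qquad \mu\in\mu_0+\Z,
\]
where $s$ is a constant multiple of $z$ (Theorem \ref{rows}). For truncated solutions this proves the description of the successive arrays of poles left open in \cite[Remark 5.19]{DJ}, and gives the constants. The error in this last theorem is only shown to be $o(1)$, and we do not express our constants of integration in terms of Stokes multipliers.

\subsection{Outline of the paper}
In \S\ref{scaling} we state the two results of \cite{DJ} on which we rely. In \S\ref{curve} we construct a convex function whose zero set is $\cB$. In \S\ref{integrals} we introduce approximate first integrals with explicit derivatives. In \S\ref{ray} the convex function serves as a Lyapunov function along the bisector of a sector. In \S\ref{main} we carry the resulting information along circles to the Stokes rays and determine the limit set. The poles near those rays are treated in \S\ref{stokes}. Calculations with elliptic integrals are collected in Appendix \ref{app}.

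\subsection{Notation}
We write $U=(u,v)$ for the coordinates $(u_1,u_2)$ of \cite{DJ}. The variable $z=re^{i\theta}$ lies on the Riemann surface of the logarithm, $r$ is large, and a dot denotes $d/dz$. The Stokes rays are the boundaries of the closed sectors $\Sigma_k=\{|\theta-k\pi/2|\le\pi/4\}$, $k\in\Z$. If $\phi\in(0,\pi/4]$ is the angle from $z$ to the nearest Stokes ray, we put
\begin{equation}\label{m}
\ell=\log(2/\phi),\qquad m=r\phi/\ell .
\end{equation}
Thus $m\to\infty$ if and only if $r\phi/\log r\to\infty$. On the rays we set $m=0$.

The equilibria of the autonomous system are $U_c=(u_c,0)$ with $u_c=\pm i/\sqrt6$. Their energies are the critical values $E_c=-2u_c/3=\mp iE_0$, where $E_0=\sqrt{2/27}$. Other values of $E$ are called regular. When an equilibrium has been chosen, $\Delta=E-E_c$, and $\lambda$ is a square root of $12u_c$, so that $\lambda^4=-24$. Positive constants $c,C$ may depend on the solution but not on $z$, and $f\asymp g$ means $cg\le f\le Cg$.

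\section{Boutroux scaling}\label{scaling}

With $u=x^{-1/2}y$ and $v=x^{-3/4}y'$, equation \eqref{PI} reads
\begin{equation}\label{sys}
\dot u=v-\frac{2u}{5z},\qquad \dot v=6u^2+1-\frac{3v}{5z}.
\end{equation}
The energy $E=v^2/2-2u^3-u$ satisfies
\begin{equation}\label{Edot}
\dot E=-\frac{6E+4u}{5z}=-\frac{6\Delta+4(u-u_c)}{5z}.
\end{equation}
The function $H=x^{3/2}E$ has $dH/dx=-y$, so the form $H\,dx=\frac54zE\,dz$ has a simple pole with residue $1$ at every pole of $y$. Since $y$ is single-valued,
\begin{equation}\label{mono}
U(ze^{5\pi i/2})=(-u(z),\,iv(z)).
\end{equation}
If $U$ is a solution, so are $(-u(iz),-iv(iz))$ and $\overline{U(\bar z)}$. These symmetries reduce statements about a half of any sector to the case $0\le\theta\le\pi/4$.

The autonomous system is obtained by deleting the terms in $1/z$. It is regular on the limit $S$ of Okamoto's space, which consists of the $(u,v)$-plane and the pole line. The fibre $C_E$ of $E:S\to\C$ is the cubic $v^2=4u^3+2u+2E$ together with its point at infinity. A regular fibre is a single orbit. A singular fibre consists of $U_c$ and the orbit of the \emph{separatrix solutions}
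\begin{equation}\label{sep}
u^0(z)=u_c+\frac{\lambda^2}{4\sinh^2(\lambda(z-p)/2)},\qquad v^0=\dot u^0,\qquad p\in\C .
\end{equation}
The limit set $\Omega_U\subset S$ is the set of limits of $U(z_j)$ with $|z_j|\to\infty$. We use the following two known facts.

\begin{itemize}
\item[(F1)] If $|z_j|\to\infty$, a subsequence of $U(z_j+\cdot)$ converges locally uniformly in Okamoto's space to a solution of the autonomous system in $S$. The flows are transversal to the pole line. See \cite[\S3, Corollary 4.6 and its proof]{DJ}; compare \cite[\S\S2--3]{St2}.
\item[(F2)] If $U(z)\to U_c$ along a ray on which $\Re\lambda z>0$, then $U(z)=U_c+O(r^{-1/2})$ in the closed half plane $\Re\lambda z\ge0$ containing that ray. This is the classical description of the truncated solutions. See \cite[Lemmas 5.2, 5.5, 5.6 and \S5.2]{DJ} and \cite{CCH1}.
\end{itemize}

By transversality, each pole of the limit in (F1) is approached by exactly one pole of $U(z_j+\cdot)$. Hence for small fixed $\rho>0$ the discs of radius $3\rho$ about the large poles are disjoint. Let $Z$ be the set of large $z$ at distance at least $\rho$ from all poles. Then $U$ is bounded on $Z$, again by (F1).

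A segment or circular arc is \emph{detoured} by replacing each part that lies in a disc of radius $\rho$ about a pole by the shorter boundary arc. An endpoint inside such a disc is moved to its boundary. The new path lies in $Z$, has comparable length, and stays within $2\rho$ of the old one. The displacement changes $\theta$ by $O(1/r)$ and $m$ by $O(1)$.

\section{The periods and a convex function}\label{curve}

In this section we identify $\cE(\theta)$ as the minimum point of a strictly convex function. For regular $E$ and a cycle $\gamma$ on $Y^2=4X^3+2X+2E$, put
\[
A_\gamma=\oint_\gamma Y\,dX,\qquad \omega_\gamma=\oint_\gamma\frac{dX}Y,\qquad \eta_\gamma=-\oint_\gamma\frac{X\,dX}Y .
\]
A prime on these functions denotes $d/dE$. The formulas \eqref{PF} and \eqref{node} below are derived in Appendix \ref{app}. We have
\begin{equation}\label{PF}
A'=\omega,\qquad 5A=6E\omega-4\eta,\qquad A''=-VA,\qquad V=\frac{15}{4(2+27E^2)}.
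\end{equation}
Bases of cycles are always oriented so that $\tau=\omega_2/\omega_1$ has positive imaginary part. Legendre's relation gives
\begin{equation}\label{Leg}
\eta_1\omega_2-\eta_2\omega_1=2\pi i,\qquad A_1\omega_2-A_2\omega_1=-8\pi i/5 .
\end{equation}
Near $E_c$ we use a basis $(\delta,\gamma)$ in which $\delta$ is the vanishing cycle. Then $A_\delta$ and $q=e^{2\pi i\tau}$ are holomorphic at $E_c$. With the orientation of $\delta$ matched to the sign of $\lambda$,
\begin{equation}\label{node}
A_\delta(E_c)=0,\qquad \omega_\delta=\frac{2\pi i}\lambda\Bigl(1+\frac{5\Delta}{4\lambda^2}+O(\Delta^2)\Bigr),\qquad q=\frac{\Delta}{48\lambda^2}\,(1+O(\Delta)).
\end{equation}
By \eqref{Leg},
\begin{equation}\label{Agamma}
A_\gamma=\tau A_\delta+\frac{8\pi i}{5\omega_\delta}.
\end{equation}

The functions
\[
K=\frac5{8\pi}\Im(\overline{A_1}A_2),\qquad a=K_{E\bar E}=\frac5{8\pi}\Im(\overline{\omega_1}\omega_2)>0
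\]
do not depend on the basis. Near $E_c$ we have $K=\frac5{8\pi}|A_\delta|^2\Im\tau+\Re(\overline{A_\delta}/\omega_\delta)$. So $K$ extends to a $C^1$ function on $\C$, with $K=O(|\Delta|)$ and $a\asymp\log(1/|\Delta|)$ near $E_c$. We regard the gradient $\nabla K=2K_{\bar E}$ as a complex number.

\begin{lemma}\label{convex}
At regular values, $|\nabla K|^2=1+4aK$. There is a constant $\chi_0<1$ such that $|K_{EE}|\le\chi_0a$. Hence $K$ is strictly convex, $\nabla K$ is a homeomorphism of $\C$, and
\begin{equation}\label{grad}
|\nabla K(E_1)-\nabla K(E_2)|\asymp|E_1-E_2|\int_0^1a\bigl(E_2+\sigma(E_1-E_2)\bigr)\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
If $f_1,f_2$ are holomorphic and $F=\Im(\overline{f_1}f_2)$, then expanding gives
$|F_E|^2-FF_{E\bar E}=\frac14|f_1f_2'-f_2f_1'|^2$.
Apply this to $(A_1,A_2)$ and to $(\omega_1,\omega_2)$. By \eqref{PF} and \eqref{Leg},
\[
|K_E|^2-Ka=\tfrac14,\qquad |a_E|^2-a\,a_{E\bar E}=\tfrac14|V|^2 .
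\]
The first identity is the first assertion. Also $K_{EE}=-VK$. Where $\chi=|VK|/a$ is nonzero, it follows that
\begin{equation}\label{Ahl}
(\log\chi)_{E\bar E}=-\frac1{4K^2}+\frac{|V|^2}{4a^2}=\frac{\chi^2-1}{4K^2}.
\end{equation}
At a critical value $VK$ stays bounded and $a\to\infty$, so $\chi\to0$. As $E\to\infty$, scaling gives $A_j\sim\alpha_jE^{5/6}$ and $\omega_j\sim\frac56\alpha_jE^{-1/6}$ with $\Im(\overline{\alpha_1}\alpha_2)>0$, while $V\sim5/(36E^2)$. So $\chi\to1/5$.

Thus $\chi$ is continuous on the Riemann sphere and has a maximum $\chi_0$. By \eqref{Ahl}, $\chi_0\le1$. Near a point where $\chi=1$, equation \eqref{Ahl} has the form $(\log\chi)_{E\bar E}=f\log\chi$ with $f\ge0$ bounded, and the strong maximum principle gives $\chi\equiv1$ there. The set $\{\chi=1\}$ is therefore open and closed, hence empty. This proves $\chi_0<1$.

The eigenvalues $2(a\pm|K_{EE}|)$ of the Hessian are now comparable to $a$. Integration along segments gives strict convexity and \eqref{grad}. Since $K\asymp|E|^{5/3}$ at infinity, $\nabla K$ is onto.
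\end{proof}

\begin{corollary}\label{Bcurve}
Define $\cE(\theta)$ by $\nabla K(\cE(\theta))=e^{-2i\theta}$.
\begin{itemize}
\item[i)] The set $\cB=\{K=0\}$ is a strictly convex closed $C^1$ curve. The map $\cE$ is Lipschitz and runs clockwise once around $\cB$ as $\theta$ increases by $\pi$, with outer normal $e^{-2i\theta}$. Moreover $\cE(\theta+\pi/2)=-\cE(\theta)$, $\cE(-\theta)=\overline{\cE(\theta)}$, and $\cE(\pi/4)=-iE_0$.
\item[ii)] For regular $E$ and $b_j=\Re(e^{i\theta}A_j(E))$,
\begin{equation}\label{Bout}
\overline{\nabla K(E)}-e^{2i\theta}=\frac{5e^{i\theta}}{4\pi i}\,(b_1\omega_2-b_2\omega_1).
\end{equation}
Thus the Boutroux equations $b_1=b_2=0$ hold if and only if $E=\cE(\theta)$.
\item[iii)] For $0<|\phi|\le\pi/4$ we have $|\cE(\pi/4-\phi)+iE_0|\asymp|\phi|/\log(2/|\phi|)$. The argument of $\cE(\pi/4-\phi)+iE_0$ tends to $0$ as $\phi\downarrow0$ and to $\pi$ as $\phi\uparrow0$.
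\end{itemize}
\end{corollary}

\begin{proof}
By Lemma \ref{convex}, $K=0$ if and only if $|\nabla K|=1$. This includes the critical values, where $aK\to0$. The symmetries of the cubic give $K(-E)=K(\bar E)=K(E)$. Hence $\nabla K(0)=0$, $K(0)<0$, and $\nabla K(-iE_0)$ is purely imaginary. By convexity the latter equals $-i$. The Lipschitz bound follows from \eqref{grad}, and i) is proved.

For ii), substitute $\overline{A_j}=2e^{i\theta}b_j-e^{2i\theta}A_j$ in $2K_E=\frac5{8\pi i}(\overline{A_1}\omega_2-\overline{A_2}\omega_1)$ and use \eqref{Leg}. For iii), \eqref{grad} gives $|\Delta|\log(2+1/|\Delta|)\asymp|\phi|$, and $\cB$ has a horizontal tangent at $-iE_0$.
\end{proof}

\begin{remark}
The unique solvability of the Boutroux equations is in \cite{Ki}. Eynard and Oukassi \cite{EO} obtain general Boutroux curves by minimisation. In the physics literature $K$ is a K\"ahler potential and $\cB$ is a wall of marginal stability; see \cite{ABBB}. The function $\chi$ is a ratio of two hyperbolic metrics, and our use of \eqref{Ahl} is the argument of Ahlfors \cite{Ah}.
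\end{remark}

\section{Approximate first integrals}\label{integrals}

We next attach to each cycle a function that is nearly constant along solutions, and examine it near the singular fibres. Write a point of a regular fibre as $(u,v)=(\wp(t),\wp'(t))$. Here $\wp(\cdot\,;E)$ and $\zeta$ are the Weierstrass functions with $g_2=-2$ and $g_3=-2E$. Put
\[
G_\gamma=\eta_\gamma t-\omega_\gamma\zeta(t),\qquad J_\gamma=\tfrac54zA_\gamma(E)+G_\gamma .
\]
Adding a period to $t$ changes these by an element of $2\pi i\Z$. By \eqref{Leg},
\begin{equation}\label{phase}
\omega_2G_1-\omega_1G_2=2\pi i\,t,\qquad \omega_2J_1-\omega_1J_2=2\pi i\,(t-z).
\end{equation}
We call $t$ \emph{reduced} if $t=t_1\omega_1+t_2\omega_2$ with $t_j\in[-\frac12,\frac12]$. The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{Jlem}
Let $\tilde u=u-u_c$ and $\tilde J_\gamma=J_\gamma+2\tilde u\,\omega_\gamma'/(5z)$. Along a solution of \eqref{sys}, continuous branches satisfy
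\begin{align}
\frac{dJ_\gamma}{dz}&=-\frac{2v\,\omega_\gamma'}{5z},\label{J1}\\
\frac{d\tilde J_\gamma}{dz}&=-\frac2{25z^2}\Bigl((2u+5\tilde u)\,\omega_\gamma'+\tilde u\,(6\Delta+4\tilde u)\,\omega_\gamma''\Bigr).\label{J2}
\end{align}
\end{lemma}

\begin{lemma}\label{Glem}
\begin{itemize}
\item[i)] If $U$ is bounded, $|\omega_1|\asymp1$, $\Im\tau\ge c$, and $t$ is reduced, then $G_1=O(1)$, and $t$ and $G_2$ are $O(|\tau|)$.
\item[ii)] For small $\Delta_0$, the function $\exp G_\delta$ extends holomorphically and without zeros to the subset $|\Delta|<\Delta_0$ of $\C^2$. It equals $-1$ at $U_c$. Along \eqref{sep} we have $G_\delta=-\pi i\coth(\lambda(z-p)/2)$ modulo $2\pi i$.
\end{itemize}
\end{lemma}

In particular, \eqref{J1} and \eqref{J2} for $\delta$ remain valid across the singular fibre. Near that fibre we use the rescaled energy
\begin{equation}\label{nu}
\nu=\frac{5zA_\delta(E)}{8\pi i}=\frac{J_\delta-G_\delta}{2\pi i}=\frac{5z\Delta}{4\lambda}\,(1+O(\Delta)).
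\end{equation}

\begin{lemma}\label{shadow}
There is $c_0>0$ with the following property. Let $z_0\in Z$, and let $\varepsilon=|\Delta(z_0)|+1/|z_0|$ be small enough. Then there is a solution $U^0$ of the autonomous system with energy $E_c$ such that $|U-U^0|\le\varepsilon^{1/4}$ on every path in $Z$ that starts at $z_0$ and has length at most $c_0\log(1/\varepsilon)$.

Suppose in addition that the path is obtained by detouring an arc along which $\Re\lambda z$ changes at a rate at least $|\lambda|/2$. Then $\int|U-U_c|\,|dz|\le C$, and $E$ varies by at most $C/|z_0|$ along the path.
\end{lemma}

\begin{proof}
The critical point of $E$ is nondegenerate, so $U(z_0)$ is within $C\varepsilon^{1/2}$ of a point $U^0(z_0)$ of the singular fibre. As long as $|U-U^0|\le1$, both solutions are bounded. Gronwall's inequality then gives $|U-U^0|\le C\varepsilon^{1/2}e^{CL}$ after a length $L$. This proves the first assertion.

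Where $U^0$ is bounded, \eqref{sep} gives $|U^0-U_c|\le C\exp(-|\Re\lambda(z-p)|)$, unless $U^0\equiv U_c$. This has a bounded integral along the path, and so does $\varepsilon^{1/4}$. Finally, $|\dot E|\le C|U-U_c|/r$ by \eqref{Edot}.
\end{proof}

\begin{remark}
Quantities of the form $J_\gamma$ arise in \cite{KK,Ki} as leading WKB terms of logarithms of Stokes multipliers. The direct use of asymptotically conserved quantities for \eqref{PI} is developed in \cite{CCH2}.
\end{remark}

\section{The solutions along the bisector of a sector}\label{ray}

In this section we show that a solution has only two kinds of behaviour along the bisector of a sector. It suffices to treat $\Sigma_0$. Let $z(r)=r+O(1)$ be a Lipschitz parametrisation of the detoured positive axis.

\begin{lemma}\label{conv}
As $r\to\infty$, $E(z(r))$ converges to a point of $F=\{\cE(0),\,iE_0,\,-iE_0\}$.
\end{lemma}

\begin{proof}
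By \eqref{Edot}, $E(z(r))$ is bounded and Lipschitz in $\log r$. So for any $r_n\to\infty$, a subsequence of $\sigma\mapsto E(z(r_ne^\sigma))$ converges locally uniformly to a Lipschitz function $f(\sigma)$.

Take a compact interval on which $f$ has regular values. On the corresponding part of the path, $J_1$ and $J_2$ vary by $O(1)$ by \eqref{J1}, and $\Re G_j=O(1)$. Dividing by $r_n$, we find that $e^\sigma b_j$ is constant, where $b_j=\Re A_j(f(\sigma))$. Hence $\omega_jf'=-b_j+i\beta_j$ with real $\beta_j$. Let $\Psi=K-\Re E$. By \eqref{Bout},
\[
\frac d{d\sigma}\Psi(f)=\frac5{4\pi}(b_1\beta_2-b_2\beta_1)=-2a\,|f'|^2 .
\]
Since $f'=0$ forces $b_1=b_2=0$, the function $\Psi(f)$ is strictly decreasing wherever $f\notin F$.

Suppose that $\psi(r)=\Psi(E(z(r)))$ has no limit. Choose an interval $[h_0,h_1]$, disjoint from $\Psi(F)$, strictly between its lower and upper limits. There are $r_n<r_n'$ tending to infinity with $\psi(r_n)=h_0$, $\psi(r_n')=h_1$, and $\psi\ge h_0$ in between. The Lipschitz bound gives $\log(r_n'/r_n)\ge c$. A limit $f$ formed with these $r_n$ satisfies $f(0)\notin F$ and $\Psi(f(\sigma))\ge\Psi(f(0))$ for $0\le\sigma\le c$. This is a contradiction.

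So $\psi$ converges. Then $\Psi(f)$ is constant for every limit $f$, and $f$ takes its values in $F$. Since $F$ is finite, the lemma follows by continuity.
\end{proof}

\begin{lemma}\label{crit}
If $E(z(r))\to E_c$, then $U(z(r))\to U_c$.
\end{lemma}

\begin{proof}
Choose $\lambda$ with $\Re\lambda>0$. Continue $g=-G_\delta/(2\pi i)$ along the path. By \eqref{J2}, $J_\delta$ converges, so $\nu=g+O(1)$.

Let $D$ be a small ball about $U_c$, and let $W$ be the set of $r$ with $U(z(r))\notin D$. Suppose that $W$ is unbounded. By Lemma \ref{Glem}, on each interval disjoint from $W$ the function $g$ stays within $1/10$ of one element of $\frac12+\Z$. For large $r\in W$, Lemma \ref{shadow} approximates $U$ near $z(r)$ by a separatrix solution with $\Re\lambda(z(r)-p)$ bounded. Along that solution $g=\frac12\coth(\lambda(z-p)/2)$ modulo $\Z$. Hence there is $T\ge1$, independent of $r$, such that:
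\begin{itemize}
\item $W$ does not meet $[r-3T,r-T]$ or $[r+T,r+3T]$;
\item $g$ varies by a bounded amount on $[r-T,r+T]$;
\item the half-integer attached to $r+T$ exceeds the one attached to $r-T$ by $1$.
\end{itemize}
The large points of $W$ are therefore covered by infinitely many disjoint intervals, across each of which the half-integer increases by $1$. It follows that $\Re\nu\to+\infty$ and that $\Im\nu$ is bounded.

By \eqref{nu}, $r|\Delta|\to\infty$ and $\arg\Delta$ is bounded. So $\tau=O(\log(1/|\Delta|))=O(\log r)$ and $\omega_\gamma'=O(1/|\Delta|)$. Now \eqref{J1} gives $J_\gamma=o(r)$, and Lemma \ref{Glem} gives $\Re G_\gamma=O(\log r)$. But $\frac54A_\gamma\to\lambda$ by \eqref{node} and \eqref{Agamma}, so $\Re J_\gamma\sim r\Re\lambda$. This contradiction shows that $W$ is bounded for every small $D$.
\end{proof}

We call $\Sigma_k$ \emph{elliptic} for $U$ if $E\to\cE(k\pi/2)$ along its detoured bisector, and \emph{truncated} otherwise. By \eqref{mono}, the type depends only on $k$ modulo $5$. Let $\kappa$ be the number of elliptic sectors among five consecutive ones.

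\begin{corollary}\label{pairs}
The truncated sectors fall into disjoint pairs of adjacent sectors. Each pair forms a half plane $\Re\lambda z\ge0$ in which $U=U_c+O(r^{-1/2})$. In particular $\kappa\in\{1,3,5\}$.
\end{corollary}

\begin{proof}
On the detoured bisector of a truncated sector, $U\to U_c$ by Lemmas \ref{conv} and \ref{crit}. By (F1) there are then only finitely many detours. Since $\arg\lambda\in\pi/4+(\pi/2)\Z$, fact (F2) applies, and its half plane consists of two sectors. The equilibrium and either sector determine the half plane, so the pairs are disjoint.
\end{proof}

This recovers Boutroux's division into general, truncated and triply truncated solutions. Define $\cE_U(\theta)=\cE(\theta)$ in the elliptic sectors, and $\cE_U(\theta)=E_c$ in a half plane where $U\to U_c$. By Corollary \ref{Bcurve}, $\cE(\theta)=E_c$ on the rays $\Re\lambda z=0$. Hence $\cE_U:\R\to\cB$ is well defined and Lipschitz.

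\section{The limit set}\label{main}

We now move from the bisector to the Stokes rays along circles. The periods become singular on the way, and the next lemma controls the loss.

\begin{lemma}\label{arc}
Let $\Sigma_0$ be elliptic, and transport cycles along $\cE(\theta)$, $|\theta|<\pi/4$. There are a number $N$ and constants $c_\gamma$, additive in $\gamma$, such that for $z\in Z\cap\Sigma_0$ with $m\ge N$,
\[
E=\cE(\theta)+O(1/r),\qquad J_\gamma=c_\gamma+O(1/m)\pmod{2\pi i}.
\]
For the cycle $\delta$ that vanishes at the nearer Stokes ray, $J_\delta=c_\delta+O(1/r)$ modulo $2\pi i$.
\end{lemma}

\begin{proof}
On the detoured bisector the right side of \eqref{J2} is $O(r^{-2})$. So there $J_\gamma=c_\gamma+O(1/r)$ for every cycle, with one continuous choice of $t$.

Let $0\le\theta<\pi/4$, $E_c=-iE_0$ and $\arg\lambda=\pi/4$. Follow the detoured circle of radius $r$ from the bisector to $z$. Along it $m\ge N/2$. Consider an initial part of this path on which
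\begin{equation}\label{boot}
|E-\cE(\theta)|\le\tfrac12|\cE(\theta)-E_c| .
\end{equation}
This inequality is strict at the start. The constants below do not depend on $N$. By Corollary \ref{Bcurve} and \eqref{node}, throughout the disc \eqref{boot} we have
\begin{equation}\label{sizes}
|\Delta|\asymp\frac mr,\qquad a\asymp\Im\tau\asymp|\tau|\asymp\ell,\qquad |\omega_\delta|\asymp1,\qquad |\omega_\delta^{(k)}|\le C,\qquad |\omega_\gamma^{(k)}|\le C\Bigl(\frac rm\Bigr)^k
\end{equation}
for $k=1,2$. Thus \eqref{J2} gives $d\tilde J_\delta/dz=O(r^{-2})$, so that $J_\delta=c_\delta+O(1/r)$. It also gives
\begin{equation}\label{long}
\Bigl|\frac{d\tilde J_\gamma}{dz}\Bigr|\le C\Bigl(\frac1{rm}+\frac{|u-u_c|^2}{m^2}\Bigr).
\end{equation}

Divide the arc into pieces on which $\phi$ varies by a factor of two. On one piece $\ell$ and $m$ are constant up to bounded factors, and the length is $O(m\ell)=O(r)$. We claim that $\int|u-u_c|^2|dz|\le Cm$ over the piece. This is clear if $\ell$ is bounded. If $\ell$ is large, then $\varepsilon=|\Delta|+1/r$ is small and $\log(1/\varepsilon)\asymp\ell$. The piece then splits into $O(m)$ parts to which Lemma \ref{shadow} applies, because $\Re\lambda z=|\lambda|r\sin\phi$ changes at a rate at least $|\lambda|/\sqrt2$. Each part contributes $O(1)$, which proves the claim.

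The integral of \eqref{long} over the piece is therefore $O(1/m)$. Doubling $\phi$ at least doubles $m$, so the sum over all pieces is dominated by the last one. Since $\tilde J_\gamma-J_\gamma=O(1/m)$, we obtain $J_\gamma=c_\gamma+O(1/m)$.

By Lemma \ref{Glem}, it follows that $\Re(zA_\delta)=O(1)$ and $\Re(zA_\gamma)=O(\ell)$. Then \eqref{grad}, \eqref{Bout} and \eqref{sizes} give
\[
c\,\ell\,|E-\cE(\theta)|\le|\nabla K(E)-e^{-2i\theta}|\le C\ell/r .
\]
The factors $\ell$ cancel, so $|E-\cE(\theta)|\le C/r$. On the other hand, $|\cE(\theta)-E_c|\ge cN/r$. For large $N$ the inequality \eqref{boot} thus stays strict, and by continuity it holds on the whole path.
\end{proof}

\begin{theorem}\label{energy}
Let $U$ be any solution and $\mathcal P$ its set of poles. For all large $|z|$, uniformly in $\arg z$,
\[
|E(z)-\cE_U(\arg z)|\le\frac C{|z|}\Bigl(1+\frac1{\dist(z,\mathcal P)}\Bigr).
\]
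For no solution is the left side $o(1/|z|)$ on $Z$.
\end{theorem}

\begin{proof}
First let $z\in Z$. In a truncated sector, $\Delta=O(|U-U_c|^2)=O(1/r)$. In an elliptic sector, Lemma \ref{arc} covers $m\ge N$. If $m<N$, join $z$ by a detoured arc to the point of the same circle and half sector with $m=2N$. The arc has length $O(\log r)$, and $\Delta=O(1/r)$ at the latter point. A bounded number of applications of Lemma \ref{shadow}, to consecutive parts of length $\frac12c_0\log r$, give $\Delta(z)=O(1/r)$. Also $\cE(\theta)-E_c=O(m/r)=O(1/r)$.

In the disc of radius $\rho$ about a pole $p$, apply the maximum principle to $(z-p)(E(z)-\cE_U(\arg p))$, and use that $\cE_U$ is Lipschitz. This proves the estimate.

Around the boundary of that disc, $|\oint E\,dz|=8\pi/(5|p|)$, whereas $|\oint\cE_U\,dz|\le C\rho^2/|p|$ with an absolute constant $C$. There are infinitely many poles, by (F1) and $\kappa\ge1$. As $\rho$ is small, the last assertion follows.
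\end{proof}

Let $\Omega_U(\theta_0)$ be the set of limits of $U(z_j)$ with $|z_j|\to\infty$ and $\arg z_j\to\theta_0$.

\begin{theorem}\label{limit}
For every solution $U$ we have $\Omega_U=E^{-1}(\cB)$. If the ray $\theta_0$ lies in an elliptic sector or on its boundary, then $\Omega_U(\theta_0)$ is the whole fibre $C_{\cE(\theta_0)}$. Otherwise it is a single equilibrium point.
\end{theorem}

\begin{proof}
Evaluate a limit of $U(z_j+\cdot)$ away from its poles. By Theorem \ref{energy}, its energy is $\lim\cE_U(\arg z_j)$. So $\Omega_U\subset E^{-1}(\cB)$ and $\Omega_U(\theta_0)\subset C_{\cE_U(\theta_0)}$.

By (F1), $\Omega_U(\theta_0)$ is non-empty and invariant. In the interior of an elliptic sector the fibre is a single orbit, so equality holds. The map $E$ is open, so every point of the singular fibre at a boundary ray is a limit of points of these regular fibres. A diagonal sequence gives equality there too. The other directions are covered by Corollary \ref{pairs}.

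Finally, some $\Sigma_k$ is elliptic, and then so is $\Sigma_{k+5}$. The images of these two sectors under $\cE$ are the two halves of $\cB$.
\end{proof}

\begin{corollary}\label{count}
Let $0\le\beta-\alpha\le5\pi/2$. The number of distinct poles of $y$ with $|x|\le R$ and $\alpha\le\frac54\arg x\le\beta$ is
\[
\frac{R^{5/2}}{5\pi}\int_\alpha^\beta|d\cE_U|+O(R^{5/4}).
\]
If $L$ is the length of $\cB$, the total number in $|x|\le R$ is $\kappa LR^{5/2}/(10\pi)+O(R^{5/4})$, and
\[
T(R,y)=\frac{2\kappa L}{25\pi}R^{5/2}+O(R^{5/4}).
\]
\end{corollary}

\begin{proof}
Let $r=\frac45R^{5/4}$ and fix a large $r_0$. Integrate $\frac54zE\,dz$ around the detoured boundary of $\{r_0\le|z|\le r,\ \alpha\le\theta\le\beta\}$. There are $O(r)$ poles within $\rho$ of the boundary. Replacing $E$ by $\cE_U$ costs $O(r)$ by Theorem \ref{energy}. Removing the detours then costs $O(r)$, since $z\cE_U(\arg z)$ is Lipschitz. Up to $O(r)$, the number of poles is therefore
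\[
\frac5{8\pi i}\oint\cE_U\,z\,dz=-\frac{5r^2}{16\pi i}\int_\alpha^\beta e^{2i\theta}\,d\cE_U+O(1).
\]
By Corollary \ref{Bcurve}, $d\cE_U=-ie^{-2i\theta}|d\cE_U|$. This gives the first formula. Each elliptic sector contributes the length $L/2$. For the last formula, note that the poles are double and that the proximity function of $y$ is $O(\log R)$; see \cite[\S2]{St2}.
\end{proof}

\begin{theorem}\label{ansatz}
In an elliptic sector let $\omega_1(\theta),\omega_2(\theta)$ be a continuous basis of periods at $\cE(\theta)$. There are constants $k_1,k_2\in\C$ and $N$ such that
\[
u(z)=\wp\bigl(z+k_1\omega_1(\theta)+k_2\omega_2(\theta);\,\cE(\theta)\bigr)+O(1/m)
\]
uniformly for $z\in Z$ in the sector with $m\ge N$.
\end{theorem}

\begin{proof}
We use the setting of Lemma \ref{arc} and take $t$ reduced. A superscript $0$ denotes the value at $\cE(\theta)$. By \eqref{sizes}, the remainder in $zA=zA^0+z(E-\cE)\omega^0+\cdots$ is $O(1/r)$ for $\delta$ and $O(1/m)$ for $\gamma$. The same bounds hold for $\omega-\omega^0$. Also $\ell/r\le1/m$.

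In the combination $\omega_\gamma^0J_\delta-\omega_\delta^0J_\gamma$ the terms linear in $E-\cE$ cancel. By \eqref{Leg}, \eqref{phase} and Lemma \ref{Glem}, this combination is $2\pi i(t-z)+O(1/m)$. Lemma \ref{arc} now gives $t=t^0+O(1/m)$, where
\[
t^0\equiv z+\frac{c_\delta\omega_\gamma^0-c_\gamma\omega_\delta^0}{2\pi i}\pmod{\Z\omega_\delta^0+\Z\omega_\gamma^0}.
\]
The shift does not depend on the oriented basis, so it is the same in both halves of the sector.

We have $t/\omega_\delta-t^0/\omega_\delta^0=O(1/m)$ and $\tau-\tau^0=O(1/m)$. By the series \eqref{wpseries}, $\omega_\delta^2\wp$ has bounded first derivatives as a function of $(t/\omega_\delta,\tau)$ in the region concerned. Hence $u=\wp(t;E)=\wp(t^0;\cE(\theta))+O(1/m)$.
\end{proof}

\begin{remark}
Along a fixed non-Stokes direction $m\asymp r$. There Theorems \ref{energy} and \ref{ansatz} give the estimates of Kitaev \cite{Ki} and Shimomura \cite{Sh}, whose formulas also express the shift through Stokes multipliers. What is added here is the uniformity up to the Stokes rays.
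\end{remark}

\section{The poles near the Stokes rays}\label{stokes}

It remains to treat the regions where $m$ is bounded. There every limit in (F1) is an equilibrium or a separatrix solution, so the leading behaviour is determined by the poles. A ray between two truncated sectors has no large poles near it.

Fix a boundary ray of an elliptic sector. Let $E_c$ be the value of $\cE$ on the ray, and choose $\lambda$ so that $s=\lambda z$ has positive real part inside the sector. The ray is then $\arg s=\pm\pi/2$. We use $s$ as the variable, with principal powers. Let $\Pi_M$ be the neighbourhood $|\Re s|\le M\log|s|$ of the ray.

\begin{theorem}\label{rows}
There are $\mu_0\in\C$ and $B\in\C\setminus\{0\}$ with the following properties. Call $\mu\in\mu_0+\Z$ admissible if $\mu+\frac12$ is not a pole of $\Gamma$.
\begin{itemize}
\item[i)] For each admissible $\mu$ and each $M$, every large root in $\Pi_M$ of
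\begin{equation}\label{roweq}
F_\mu(s):=e^s(60s)^{-\mu}\,\Gamma(\mu+\tfrac12)=B
\end{equation}
is within $o(1)$ of exactly one pole.
\item[ii)] For each $M$, every large pole in $\Pi_M$ is within $o(1)$ of a root of \eqref{roweq}, for an admissible $\mu$ with $|\Re\mu|\le M$.
\item[iii)] The sector on the other side of the ray is truncated if and only if $\mu_0\in\frac12+\Z$.
\end{itemize}
\end{theorem}

We may take the sector $\Sigma_0$ and the ray $\theta=\pi/4$, which is $\arg s=\pi/2$. We argue with sequences tending to infinity, and pass to subsequences without mention. By Theorem \ref{energy} and \eqref{nu}, on $\Pi_M\cap Z$ we have
\begin{equation}\label{nusize}
\nu=\frac{5z}{4\lambda}\bigl(\cE_U(\theta)-E_c\bigr)+O(1).
\end{equation}
The implied constant is independent of $M$ once $r$ is large in terms of $M$. By Corollary \ref{Bcurve} iii), $\nu$ is bounded on $\Pi_M\cap Z$, and $\Re\nu\asymp m$ on the part in $\Sigma_0$ where $m$ is large. Prolonging the arcs of Lemma \ref{arc} and using \eqref{J2}, we get
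\begin{equation}\label{mu0}
\frac{J_\delta}{2\pi i}\in\mu_0+\Z+O(1/r)\quad\text{on }\Pi_M\cap Z,\qquad \mu_0:=\frac{c_\delta}{2\pi i}.
\end{equation}

Let $s_0$ run through a sequence of poles in $\Pi_M$. By (F1), Lemma \ref{Glem} and \eqref{mu0}, there is $\mu\in\mu_0+\Z$ such that, for bounded $w$ with $s_0+w$ in $Z$,
\begin{equation}\label{local}
u(s_0+w)=u_c+\frac{\lambda^2}{4\sinh^2(w/2)}+o(1),\qquad \nu(s_0+w)=\mu+\tfrac12\coth(w/2)+o(1).
\end{equation}
The poles at bounded distance from $s_0$ are $s_0+2\pi ik+o(1)$, $k\in\Z$. We call them the \emph{row} of $s_0$, and we call $\mu$ its \emph{index}.

\begin{lemma}\label{pass}
Let $s_0$ have index $\mu$.
\begin{itemize}
\item[i)] If $\mu\ne\frac12$, there is a pole $s_1=s_0-\log|s_0|+O(1)$ of index $\mu-1$ with
\begin{equation}\label{step}
e^{s_1-s_0}=\frac{\mu-\frac12}{60s_0}\,(1+o(1)).
\end{equation}
Every pole at bounded distance from the segment $[s_1,s_0]$ is in the row of $s_0$ or of $s_1$.
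\item[ii)] If $\mu=\frac12$, every pole at bounded distance from the segment $[s_0-\log|s_0|,s_0]$ is in the row of $s_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Near $U_c$ define coordinates $P,Q$ by
\[
P+Q=\tilde u\,(1+4\tilde u/\lambda^2)^{1/2},\qquad P-Q=v/\lambda .
\]
Then $\Delta=-2\lambda^2PQ$. Along the line $s=s_0-\sigma$, with $\sigma$ real, system \eqref{sys} becomes
\begin{equation}\label{PQ}
\frac{dP}{d\sigma}=-hP+O(1/r),\qquad \frac{dQ}{d\sigma}=hQ+O(1/r),
\end{equation}
where $h=d(P+Q)/d\tilde u=1+O(|P|+|Q|)$. On the separatrix in \eqref{local} we have $Q=0$ and $P=\lambda^2e^w(1+O(e^w))$ as $\Re w\to-\infty$. We have $P=0$ and $Q=\lambda^2e^{-w}(1+O(e^{-w}))$ as $\Re w\to+\infty$.

Fix a small $\epsilon=e^{-\sigma_0}$. The constants in what follows are independent of $\epsilon$ unless stated otherwise, and $r$ is large in terms of $\epsilon$. By \eqref{nu}, $PQ=-2\nu(1+o(1))/(5s_0)$. So \eqref{local} gives
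\[
P(\sigma_0)=\lambda^2\epsilon\,(1+O(\epsilon)),\qquad Q(\sigma_0)=-\frac{2\,(\mu-\frac12+O(\epsilon))}{5\lambda^2\epsilon s_0}.
\]
Let $\sigma_1$ be the first $\sigma>\sigma_0$ at which $|Q|=|\lambda|^2\epsilon$, or $2\log r$ if this is smaller. Integrate the first equation of \eqref{PQ} forwards and the second backwards. On $[\sigma_0,\sigma_1]$ we obtain $\Re h\ge\frac12$ and
\[
|P|\le C\epsilon e^{-(\sigma-\sigma_0)/2}+C/r,\qquad |Q|\le C\epsilon e^{-(\sigma_1-\sigma)/2}+C/r .
\]
Hence $\int|h-1|\,d\sigma=O(\epsilon)$. Variation of constants gives
\begin{equation}\label{Qsol}
Q(\sigma)=\epsilon e^\sigma(1+O(\epsilon))\bigl(Q(\sigma_0)+O(1/r)\bigr)=-\frac{2e^\sigma}{5\lambda^2s_0}\bigl(\mu-\tfrac12+O(\epsilon)\bigr).
\end{equation}

Let $\mu\ne\frac12$. Then $\sigma_1-\log r$ is bounded for fixed $\epsilon$, and $P(\sigma_1)\to0$. So $U(s_0-\sigma_1)$ tends to a point of the separatrix with $P=0$. By (F1) there is a pole $s_1$ at bounded distance such that
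\[
Q(\sigma_1)=\lambda^2e^{s_1-s_0+\sigma_1}(1+O(\epsilon)).
\]
Comparison with \eqref{Qsol}, using $\lambda^4=-24$, gives \eqref{step} with error $O(\epsilon)$. Different values of $\epsilon$ give poles at bounded distance from each other, hence in one row. So the error is $o(1)$. On $[\sigma_0,\sigma_1]$ both $J_\delta$ and $G_\delta$ vary by $O(\epsilon)$, and hence so does $\nu$. By \eqref{local} the index of $s_1$ is $\mu-1$. Any further pole at bounded distance from the segment, and at unbounded distance from its ends, is impossible: \eqref{local} at that pole would contradict $|U-U_c|\le C\epsilon$ on $[\sigma_0,\sigma_1]$.

If $\mu=\frac12$, then \eqref{Qsol} gives $\sigma_1\ge\log r-C$. A pole violating ii) would lie at a distance, bounded independently of $\epsilon$, from a point where $|U-U_c|\le C\epsilon$. For small $\epsilon$ this again contradicts \eqref{local}.
\end{proof}

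\begin{proof}[Proof of Theorem \ref{rows}]
Consider lines $\Im s=T$ with $T\to\infty$, and fix a large number $m_0$. We first find a row of large index. By \eqref{nusize}, there is a constant $C_1$ such that $\Re\nu$ differs by more than $1$ between points of $\Sigma_0\cap Z$ with $m=m_0$ and with $m=C_1m_0$. By \eqref{nu}, \eqref{mu0} and Lemma \ref{Glem} ii), $U$ cannot stay in a small ball about $U_c$ on the part of the line between these values of $m$. So by (F1) there is a pole $s_0$ at bounded distance from that part. Its index $\mu_*$ has $\Re\mu_*\asymp m_0$, and it lies to the right of $\Pi_M$ if $m_0$ is large.

Next we evaluate $J_\gamma$ at $s=s_0+1$, with the choice $t=1/\lambda+o(1)$. There $\nu=\mu_*+O(1)$, and $J_\delta=2\pi i\mu_*+O(1/r)$ by \eqref{mu0} and \eqref{local}. By \eqref{node} and \eqref{nu}, after adding a fixed multiple of $\delta$ to $\gamma$,
\[
2\pi i\tau=\log\nu-\log(60s)+o(1),\qquad \frac{2\pi i}{\omega_\delta}=\lambda\Bigl(1-\frac\nu s+O(r^{-2})\Bigr).
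\]
Therefore \eqref{phase} gives
\begin{align*}
J_\gamma=\tau J_\delta+\frac{2\pi i(z-t)}{\omega_\delta}
&=s_0-\mu_*\log(60s_0)+\mu_*\log\nu-\nu+o(1)\\
&=s_0-\mu_*\log(60s_0)+\mu_*\log\mu_*-\mu_*+O(1/m_0).
\end{align*}
By Stirling's formula and Lemma \ref{arc},
\[
F_{\mu_*}(s_0)=B\,(1+O(1/m_0)),\qquad B:=\sqrt{2\pi}\,e^{c_\gamma}.
\]

Now apply Lemma \ref{pass} repeatedly. Equation \eqref{step} says that $F_{\mu-1}(s_1)=F_\mu(s_0)(1+o(1))$. So for every admissible $\mu$ with $\Re\mu\le\Re\mu_*$ we reach a row of index $\mu$ near the line, on which $F_\mu=B(1+O(1/m_0))$. It is located at
\begin{equation}\label{where}
\Re s=(\Re\mu)\log T+O(1).
\end{equation}
This row does not depend on $m_0$, and $m_0$ is arbitrary. Hence $F_\mu\to B$ on the row. Since $d\log F_\mu/ds\to1$, its poles correspond one to one, up to $o(1)$, to the nearby roots of \eqref{roweq}. This proves i).

If $\mu_0\notin\frac12+\Z$, the chain of rows crosses all of $\Pi_M$. By Lemma \ref{pass} it contains all poles of $\Pi_M$ near the line. The other sector contains infinitely many poles, so it is elliptic. This proves ii) and iii) in this case.

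If $\mu_0\in\frac12+\Z$, the chain ends with the index $\frac12$, at $\Re s=\frac12\log T+O(1)$. Suppose that the other sector is elliptic. Apply the construction above to it, with the variable $-s$. It has an admissible index $\mu'$ with $-\frac12<\Re\mu'\le\frac12$. By \eqref{where}, the corresponding row lies at $\Re s=-(\Re\mu')\log T+O(1)$. This contradicts Lemma \ref{pass} ii). So the other sector is truncated and has no large poles, and ii) and iii) follow.
\end{proof}

\begin{remark}
Consider a truncated solution in the normalisation of \cite[Lemma 5.18]{DJ}, with the constant $C\ne0$ and the variable $t=-s$ used there. Its first array of poles is given by $Ce^{-t}t^{-1/2}=12$. Taking $\mu=n+\frac12$ in Theorem \ref{rows}, we find that the $(n+1)$-st array is given, up to $o(1)$, by
\[
C\,e^{-t}\,t^{-n-1/2}=\frac{12\,(-60)^n}{n!},\qquad n=0,1,2,\dots
\]
The scale $e^{-t}t^{-n-1/2}$ and the value $-720$ for $n=1$ are those stated in \cite{CC} and discussed in \cite[Remark 5.19]{DJ}. Gamma functions already occur near the Stokes rays in the conserved quantities of \cite{CCH2} for the triply truncated solution. Equation \eqref{roweq} is also what one expects from balancing consecutive terms in the formal expansion of the tau function in \cite{BLMST}.

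The constants can be checked as follows. For a triply truncated solution, iii) gives $e^{c_\delta}=-1$ for both vanishing cycles of the elliptic sector. These cycles form a basis, so $B=\pm\sqrt{2\pi}$. Then $|C|=12/\sqrt{120\pi}=\sqrt{6/(5\pi)}$, which is the modulus of the known Stokes constant; see \cite{CCH2}.
\end{remark}

\appendix
\section{Calculations with elliptic integrals}\label{app}

\subsection{The periods}
The relation $5A=6E\omega-4\eta$ follows from $d(XY)=(10X^3+3X+2E)\,dX/Y$. We also use the classical formula
\[
(g_2^3-27g_3^2)\,\partial\omega/\partial g_3=\tfrac92g_3\omega-3g_2\eta .
\]
With $g_2=-2$ and $g_3=-2E$, it reads $-4(2+27E^2)\omega'=15A$. This proves \eqref{PF}.

The cycle $\delta$ lies over a small circle about $u_c$. At $E_c$ we have $Y^2=(X-u_c)^2(\lambda^2+4(X-u_c))$, so residues give $A_\delta=0$ and $\omega_\delta=2\pi i/\lambda$. Then \eqref{PF} gives $\omega_\delta'/\omega_\delta=-5/(72E_c)$ at $E_c$. The modular invariant is $j=3456/(2+27E^2)$, and $q=j^{-1}+O(j^{-2})=E_c\Delta/64+O(\Delta^2)$. Since $\lambda^2=-18E_c$ and $\lambda^2E_c=4/3$, we obtain \eqref{node}.

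\subsection{Proof of Lemma \ref{Jlem}}
Integrate the identity
\[
\frac{\wp'(t)}{\wp(\xi)-\wp(t)}=\zeta(\xi-t)-\zeta(\xi+t)+2\zeta(t)
\]
with respect to $\xi$ over a period. This gives
\begin{equation}\label{third}
G_\gamma=-\oint_\gamma\frac{v\,dX}{2(X-u)Y}\pmod{\pi i}.
\end{equation}
Write $Y^2=4(X^3-u^3)+2k(X-u)+v^2$, with a parameter $k$ whose actual value is $1$. The integral is invariant under the scaling that gives $u,v,k$ the weights $2,3,4$. Hence
\[
(2u\partial_u+3v\partial_v)G_\gamma=-4\,\partial_kG_\gamma=-2v\oint_\gamma\frac{dX}{Y^3}=2v\,\omega_\gamma' .
\]
Under the autonomous flow $E$ is constant and $\dot t=1$, so the derivative of $G_\gamma$ is $\eta_\gamma+\omega_\gamma u$. Along \eqref{sys} we thus have
\[
\dot G_\gamma=\eta_\gamma+\omega_\gamma u-\frac{2v\,\omega_\gamma'}{5z}.
\]
By \eqref{Edot} and \eqref{PF}, the derivative of $\frac54zA_\gamma$ is $-(\eta_\gamma+\omega_\gamma u)$. Adding the two gives \eqref{J1}. Differentiating $2\tilde u\,\omega_\gamma'/(5z)$ by means of \eqref{sys} and \eqref{Edot} gives \eqref{J2}. \qed

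\subsection{Proof of Lemma \ref{Glem}}
With $\xi=t/\omega_1$, the Fourier series of the Weierstrass functions are
\begin{align}
G_1&=-\pi\cot\pi\xi-4\pi\sum_{k\ge1}\frac{q^k}{1-q^k}\sin2\pi k\xi,\label{Gseries}\\
\omega_1^2\wp(t)&=\frac{\pi^2}{\sin^2\pi\xi}-\frac{\pi^2}3+8\pi^2\sum_{k\ge1}\frac{kq^k}{1-q^k}(1-\cos2\pi k\xi).\label{wpseries}
\end{align}
For $\Im\tau\ge c$ and $|\Im\xi|\le\frac23\Im\tau$, both sums and their first derivatives in $\xi$ and $\tau$ are bounded. If $u$ is bounded, \eqref{wpseries} keeps $\xi$ away from $\Z$, and then \eqref{Gseries} gives $G_1=O(1)$. The bound on $t$ is immediate, and the bound on $G_2$ follows from \eqref{phase}.

The function $\exp G_\delta$ is single-valued for $0<|\Delta|<\Delta_0$. In \eqref{third} take a fixed circle about $u_c$ that avoids $u$. This shows that $\Re G_\delta$ is locally bounded near $\Delta=0$. So $\exp(\pm G_\delta)$ extend holomorphically. Letting $q\to0$ in \eqref{Gseries} with $t$ fixed gives the formula on the separatrix. Letting $\Re\lambda t\to\infty$ then gives the value at $U_c$. \qed

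\begin{thebibliography}{99}
\bibitem{Ah} L.~V. Ahlfors, An extension of Schwarz's lemma, \emph{Trans. Amer. Math. Soc.} 43 (1938), 359--364.
\bibitem{ABBB} M. Alim, F. Beck, A. Biggs and D. Bryan, Special geometry, quasi-modularity and attractor flow for BPS structures, arXiv:2308.16854.
\bibitem{BLMST} G. Bonelli, O. Lisovyy, K. Maruyoshi, A. Sciarappa and A. Tanzini, On Painlev\'e/gauge theory correspondence, \emph{Lett. Math. Phys.} 107 (2017), 2359--2413.
\bibitem{B} P. Boutroux, Recherches sur les transcendantes de M. Painlev\'e et l'\'etude asymptotique des \'equations diff\'erentielles du second ordre, \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 30 (1913), 255--375.
\bibitem{CC} O. Costin and R.~D. Costin, On the formation of singularities of solutions of nonlinear differential systems in antistokes directions, \emph{Invent. Math.} 145 (2001), 425--485.
\bibitem{CCH1} O. Costin, R.~D. Costin and M. Huang, Tronqu\'ee solutions of the Painlev\'e equation $\mathrm{P_I}$, \emph{Constr. Approx.} 41 (2015), 467--494; arXiv:1310.5330.
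\bibitem{CCH2} O. Costin, R.~D. Costin and M. Huang, A direct method to find Stokes multipliers in closed form for $\mathrm{P}_1$ and more general integrable systems, \emph{Trans. Amer. Math. Soc.} 368 (2016), 7579--7621; arXiv:1205.0775.
\bibitem{DJ} J.~J. Duistermaat and N. Joshi, Okamoto's space for the first Painlev\'e equation in Boutroux coordinates, \emph{Arch. Ration. Mech. Anal.} 202 (2011), 707--785. Statement numbers refer to arXiv:1010.5563.
\bibitem{EO} B. Eynard and S. Oukassi, Existence of Boutroux curves, $g$-functions and spectral networks from Newton's polygon, arXiv:2411.11608.
\bibitem{JK} N. Joshi and M.~D. Kruskal, The Painlev\'e connection problem: an asymptotic approach. I, \emph{Stud. Appl. Math.} 86 (1992), 315--376.
\bibitem{Ka} A.~A. Kapaev, Asymptotic behaviour of the solutions of the Painlev\'e equation of the first kind, \emph{Differ. Uravn.} 24 (1988), 1684--1695.
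\bibitem{KK} A.~A. Kapaev and A.~V. Kitaev, Connection formulae for the first Painlev\'e transcendent in the complex domain, \emph{Lett. Math. Phys.} 27 (1993), 243--252.
\bibitem{Ki} A.~V. Kitaev, Elliptic asymptotics of the first and second Painlev\'e transcendents, \emph{Russian Math. Surveys} 49 (1994), no.~1, 81--150.
\bibitem{Sh} S. Shimomura, Explicit error term of the elliptic asymptotics for the first Painlev\'e transcendents, arXiv:2307.14639.
\bibitem{St1} N. Steinmetz, Global properties of the Painlev\'e transcendents: new results and open questions, \emph{Ann. Acad. Sci. Fenn. Math.} 30 (2005), 71--98.
\bibitem{St2} N. Steinmetz, A unified approach to the Painlev\'e transcendents, \emph{Ann. Acad. Sci. Fenn. Math.} 42 (2017), 17--49.
\end{thebibliography}
\end{document}
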